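# Graphical Threshold Algebra: Gaussian Programs with Branching and Conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complete calculi known for Gaussian probability describe programs that never test a continuous value. We lift this restriction. Graphical Threshold Algebra (GTA) is a calculus of string diagrams for loop-free programs with Gaussian sampling, coins, affine arithmetic, branching on linear inequalities, and conditioning on inequalities or noisy measurements. We prove that every valid equation between such programs follows from finitely many equation schemes together with the numerical values of the multivariate normal distribution function. We also prove that finitely many schemes alone cannot suffice. The main step is a scissors congruence theorem for Gaussian measures of moving polyhedra. As a consequence, program equivalence reduces effectively to the vanishing of one real number.

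## 1 Introduction

Gaussian probability meets polyhedral geometry whenever a program compares two random quantities. Probit regression, censored measurements, ranking models such as TrueSkill [7], and ReLU networks fed with Gaussian noise all do so. A comparison truncates a Gaussian to a half-space. Once the compared variables are hidden, the densities involve Gaussian measures of polyhedra, which generally have no elementary closed form.

The existing axiomatisations stop before this point. Stein, Zanasi, Piedeleu and Samuelson [15] axiomatise affine maps with Gaussian noise, and their extension by exact conditioning, in Graphical Quadratic Algebra (GQA). Piedeleu et al. [12] treat discrete programs. Torres-Ruiz et al. [16] combine Gaussians with discrete choice, but no discrete variable may depend on a continuous one. The Beta–Bernoulli theory [14] has coins with random biases, but no arithmetic or tests on those biases. Graphical piecewise-linear algebra [2] has inequalities but no probability. To our knowledge, no complete calculus allows a program to branch on a Gaussian variable.

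This paper gives one. We start from the causal fragment of GQA, generated by affine operations and the standard Gaussian $\mathsf N:0\to1$. We allow real linear combinations of diagrams and add two generators of type $1\to0$:

$$\mathsf G(x)=e^{-x^2/2},\qquad \mathsf H(x)=\begin{cases}1&x>0,\\0&x\le 0.\end{cases}$$

Each consumes a value and multiplies the weight of the current execution. We write $\mathsf E_z[W\triangleright y]$ for the diagram that samples independent standard Gaussians $z$, applies the weight $W$, and returns $y$. Parts that are absent are omitted. The zero test is $\mathsf O(x):=1-\mathsf H(x)-\mathsf H(-x)$.

---

**Affine fragment.** The first block of [15, Fig. 1].

**Gaussian fragment.** For $\alpha^2+\beta^2=1$:

- (D) $\mathsf E_z[1]=1$
- (RI) $\mathsf E_{z,z'}[1\triangleright(\alpha z-\beta z',\beta z+\alpha z')]=\mathsf E_{z,z'}[1\triangleright(z,z')]$

**Likelihood fragment.** For $k,a\in\mathbb R$, $b=\sqrt{1+a^2}$ and $\alpha^2+\beta^2=1$:

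- (G1) $\mathsf G(k)=e^{-k^2/2}$
- (G2) $\mathsf G(\alpha x-\beta x')\,\mathsf G(\beta x+\alpha x')=\mathsf G(x)\,\mathsf G(x')$
- (B) $\mathsf E_z[\mathsf G(az+x)\triangleright z]=b^{-1}\,\mathsf E_z[\mathsf G(x/b)\triangleright z/b-ax/b^2]$

**Threshold fragment.**

- (H1) $\mathsf H(x)\mathsf H(x)=\mathsf H(x)$, $\ \mathsf H(x)\mathsf H(-x)=0$, $\ \mathsf H(1)=1$
- (H2) $\mathsf H(kx)=\mathsf H(x)$ for $k>0$
- (H3) $\mathsf H(x)\mathsf H(x')\mathsf H(x+x')=\mathsf H(x)\mathsf H(x')$
- (H4) $[\mathsf O(x)\triangleright x]=[\mathsf O(x)\triangleright 0]$
- (H5) $\mathsf E_z[\mathsf O(z+x)]=0$

**Numerical values.** For an invertible affine map $\ell:\mathbb R^k\to\mathbb R^k$:

- (V$_k$) $\mathsf E_z[\mathsf H(\ell_1(z))\cdots\mathsf H(\ell_k(z))]=\Pr(\ell_1(Z)>0,\dots,\ell_k(Z)>0)$

*Fig. 1. Axioms of GTA. The four fragments form the core.*

---

The core consists of finitely many schemes with real parameters. The axioms (V$_k$) have no inputs or outputs and only equate a closed diagram with a number. Our main result is that **GTA is complete for equality of kernels** (Theorem 1). We then show that no set of equations with boundedly many Gaussian samples is complete (Theorem 2), so an infinite supplement such as (V$_k$) is unavoidable.

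**Example 1.** The maximum of two independent standard Gaussians has the same law as $(U+|V|)/\sqrt2$, for independent standard Gaussians $U,V$. Ties are removed by the null-set axiom (H5). The orthogonal substitution $z=(u+v)/\sqrt2$, $z'=(u-v)/\sqrt2$ then gives

$$\mathsf E[\mathsf H(z-z')\triangleright z]+\mathsf E[\mathsf H(z'-z)\triangleright z']=\mathsf E\big[\mathsf H(v)\triangleright\tfrac{u+v}{\sqrt2}\big]+\mathsf E\big[\mathsf H(-v)\triangleright\tfrac{u-v}{\sqrt2}\big].$$

The example cuts the sample space into pieces and rotates them. Completeness says that these moves, Bayes' rule (B) and numerical evaluation account for every identity. This is an instance of the principle of Kontsevich and Zagier [9] that identities between integrals should follow from a few rules. Ayoub [1] proved a version of that principle for families of algebraic integrands, using Stokes' formula and motivic methods. Our integrands are exponential, our substitutions are affine, and our proof is elementary.

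**Synopsis.** Section 2 fixes notation and Section 3 develops the calculus. Section 4 proves completeness for orthant probabilities. Section 5 proves the two main theorems. Applications are in Section 6 and open questions in Section 7. The routine derivations are in Appendix A.

## 2 Background: Causal Graphical Quadratic Algebra

A *prop* is a strict symmetric monoidal category whose objects are the natural numbers, with addition as monoidal product. Causal GQA is generated by copying, discarding ($!$), addition, scalar multiplication, the constants $0$ and $1$, and $\mathsf N$. We use two facts about it.

**Proposition 1 ([4,15]).** *Diagrams without $\mathsf N$ that denote the same affine map are equal by the affine fragment. Adding* (D) *and* (RI)*, one derives $\mathsf N^{\otimes d};R=\mathsf N^{\otimes d}$ for every orthogonal $d\times d$ matrix $R$.*

A *linear prop* has real vector spaces as hom-sets, and both compositions are bilinear. In a freely generated linear prop, morphisms are formal linear combinations of string diagrams, taken modulo the span of all instances of the axioms in context. (Tape diagrams [3] offer a graphical treatment of sums.) From now on, *diagram* includes linear combinations.

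An *effect* is a diagram of type $m\to0$. Effects are multiplied by copying their inputs. They form a commutative real algebra whose unit is discarding, and affine substitution preserves products. In the same way, an effect can multiply any diagram with the same inputs.

## 3 Graphical Threshold Algebra

### 3.1 Piecewise Gaussian Kernels

Let $\mathbf{GTA}$ be the linear prop generated by the generators of causal GQA together with $\mathsf G$ and $\mathsf H$, subject to Fig. 1. In a diagram without sums, move every $\mathsf N$ to the left and every $\mathsf G$ and $\mathsf H$ to the right. What remains is affine. Hence every diagram is a linear combination of *terms*

$$\mathsf E_z\Big[\prod_i\mathsf G(g_i)\prod_j\mathsf H(\ell_j)\triangleright y\Big],\tag{1}$$

where $g_i,\ell_j,y$ are affine in the inputs $x\in\mathbb R^m$ and the samples $z\in\mathbb R^d$.

Each generator denotes a subprobability kernel. This gives an interpretation $[\![-]\!]$ in the linear prop of signed Borel kernels of uniformly bounded total variation. Writing $\gamma_d$ for the standard Gaussian measure, the term (1) denotes

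$$x\mapsto y(x,-)_*\Big(e^{-\frac12\sum_i g_i(x,-)^2}\prod_j\mathbf 1_{\ell_j(x,-)>0}\cdot\gamma_d\Big).\tag{2}$$

**Definition 1.** The linear prop $\mathbf{PGauss}$ of *piecewise Gaussian kernels* has as morphisms the finite linear combinations of kernels (2). Two kernels are equal if they agree on every input.

The axioms are sound. For (B), use

$$z^2+(az+x)^2=b^2(z+ax/b^2)^2+x^2/b^2$$

and change variables. The others are immediate.

### 3.2 Derived Laws

A *step function* is a real polynomial in indicator functions of open affine half-spaces.

**Lemma 1.** *The core derives the following laws.*

*(a) Rotation. A term is unchanged by an orthogonal substitution of its samples, and by deleting an unused sample.*

*(b) Likelihoods. If $\sum g_i^2=\sum g_j'^2+\kappa$ for a constant $\kappa$, then $\prod\mathsf G(g_i)=e^{-\kappa/2}\prod\mathsf G(g'_j)$.*

*(c) Substitution. In the presence of a factor $\mathsf O(\ell)$, a multiple of $\ell$ may be added to any other affine form.*

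*(d) Cutting. Two polynomials in effects $\mathsf H(\ell)$ that denote the same step function are equal.*

*(e) Null sets. A factor $\mathsf O(\ell)$ under $\mathsf E_z$, with $\ell$ depending on $z$, makes the diagram zero. Hence step functions that agree outside finitely many such hyperplanes $\ell=0$ are interchangeable under $\mathsf E_z$.*

*(f) Completing the square. Every term equals a multiple of a term with the same number of samples in which no $g_i$ depends on $z$.*

The proof is in Appendix A. By (d), we may use step functions as names of effects.

**Definition 2.** An *orthant effect of order $k$* is an effect $\mathsf E_z[\mathsf H(\ell_1)\cdots\mathsf H(\ell_k)]$ with $z\in\mathbb R^k$, where the $z$-parts of the forms $\ell_i(x,z)$ are linearly independent.

Its value is a nondegenerate normal distribution function evaluated at an affine function of $x$. In particular, it is real analytic in $x$. The next lemma uses the relations among Heaviside functions studied by Varchenko and Gelfand [17].

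**Lemma 2.** *Let $\chi(x,z)$ be a step function, with $z\in\mathbb R^d$. The core derives $\mathsf E_z[\chi]=\sum_j\psi_j(x)\,\sigma_j$, where the $\psi_j$ are step functions and the $\sigma_j$ are orthant effects of order at most $d$.*

*Proof.* It suffices to treat $\chi=\mathsf H(\ell_1)\cdots\mathsf H(\ell_k)$ with every $\ell_i$ depending on $z$. We use induction on $k$. If the $z$-parts are independent, then $k\le d$ and Lemma 1(a) produces an orthant effect.

Otherwise $\sum_{i\in I}a_i\ell_i=f(x)$ for some nonempty set $I$ and nonzero $a_i$. The forms $a_i\ell_i$ cannot all be positive where $f\le0$, and cannot all be negative where $f>0$. So

$$(1-\mathsf H(f))\prod_{i\in I}\mathsf H(a_i\ell_i)+\mathsf H(f)\prod_{i\in I}\mathsf H(-a_i\ell_i)=0.$$

Up to null sets, each factor in these products is $\mathsf H(\ell_i)$ or $1-\mathsf H(\ell_i)$. After expansion, the coefficient of $\prod_{i\in I}\mathsf H(\ell_i)$ is $\pm(1-\mathsf H(f))\pm\mathsf H(f)$, whose square is $1$. Multiplying by this coefficient expresses the product through shorter products, with step functions of $x$ as coefficients. ∎

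## 4 Axiomatising Orthant Probabilities

### 4.1 Sweeping

The derivative of an orthant probability is a sum over the facets of the orthant. Such recursions are standard in numerical evaluation [10,11]. We show that the integrated recursion can be derived by cutting and rotating.

Write $x=(x',s)$ with $s\in\mathbb R$. Call an affine form $h(x',s)=as+b(x')$ *increasing* if $a>0$. For such an $h$ and an effect $\sigma$, define

$$I_h(\sigma):=\mathsf E_v\Big[\big(\mathsf H(h(x',s)-v)-\mathsf H(h(x',0)-v)\big)\cdot\sigma\Big(x',\frac{v-b(x')}{a}\Big)\Big].$$

This places $\sigma$ in a fixed context, so $I_h$ is linear and respects derivable equality. With $\varphi$ the standard normal density,

$$[\![I_h(\sigma)]\!](x',s)=a\int_0^s\varphi(h(x',u))\,[\![\sigma]\!](x',u)\,du.\tag{3}$$

**Lemma 3.** *For every orthant effect $\sigma$ of order $k$, the core derives*

$$\sigma(x',s)=\sigma(x',0)+\sum_{i\in I}\varepsilon_i\,I_{h_i}(\sigma_i),$$

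*where $I$ is finite, $\varepsilon_i=\pm1$, the $h_i$ are increasing, and the $\sigma_i$ are orthant effects of order $k-1$.*

*Proof.* Let $\sigma=\mathsf E_z[\chi]$ with $\chi=\prod_j\mathsf H(\ell_j)$, and let $I$ index the forms that depend on $s$. By (H2), for $i\in I$ we may assume

$$\ell_i=\varepsilon_i\big(h_i(x)-\langle n_i,z\rangle\big),$$

with $|n_i|=1$ and $h_i=a_is+b_i(x')$ increasing. As a function of $s$, this form vanishes at $u_i=(\langle n_i,z\rangle-b_i(x'))/a_i$.

Suppose the $u_i$ are distinct from each other, from $0$ and from $s$. Adding the jumps of $u\mapsto\chi(x',u,z)$ between $0$ and $s$ gives

$$\chi(x',s,z)-\chi(x',0,z)=\sum_{i\in I}\varepsilon_i\big(\mathsf H(s-u_i)-\mathsf H(-u_i)\big)\prod_{j\ne i}\mathsf H(\ell_j(x',u_i,z)).$$

The excluded points lie on finitely many hyperplanes. Their equations all depend on $z$, because the $n_i$ are independent. By Lemma 1(d,e), the identity is derivable under $\mathsf E_z$.

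In summand $i$, rotate the samples so that $z=vn_i+z'$ with $z'\in n_i^\perp$. Then $u_i=(v-b_i(x'))/a_i$ and $h_i(x',u_i)=v$. Thus the summand is $\varepsilon_iI_{h_i}(\sigma_i)$, where

$$\sigma_i(x)=\mathsf E_{z'}\Big[\prod_{j\ne i}\mathsf H\big(\ell_j(x,\,h_i(x)n_i+z')\big)\Big].$$

The remaining $z$-parts stay independent on $n_i^\perp$. So $\sigma_i$ is an orthant effect of order $k-1$. ∎

### 4.2 Linear Independence

Next we show that Gaussian factors cannot cancel against orthant probabilities. The argument follows the independence proofs for iterated integrals [5,6], combined with Liouville's obstruction to integrating $e^{-s^2}$.

**Lemma 4.** *Let $Q_1,\dots,Q_r$ be real polynomials on $\mathbb R^m$ whose pairwise differences are nonconstant. Let $F_1,\dots,F_r$ be the values of linear combinations of orthant effects. If $\sum_je^{-Q_j}F_j$ vanishes on a nonempty open set, then every $F_j$ is identically zero.*

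*Proof.* By analyticity, the sum vanishes everywhere. The case $m=0$ is trivial. Otherwise, through every point there is a line on which the differences $Q_i-Q_j$ remain nonconstant. Orthant effects restrict to orthant effects on that line, so we may assume $m=1$.

For words $\omega$ whose letters are increasing forms, put

$$J_\emptyset=1,\qquad J_{h\omega}(s)=\int_0^se^{-h(u)^2/2}J_\omega(u)\,du.$$

By Lemma 3 and (3), each $F_j$ is a real linear combination of the $J_\omega$. It therefore suffices to show that the functions $e^pJ_\omega$, for $p\in\mathbb R[s]$ with $p(0)=0$, are linearly independent over $\mathbb R(s)$.

Suppose there is a nontrivial relation $\sum\rho_{p,\omega}e^pJ_\omega=0$. Choose one whose maximal word length $n$ is least, and among these one with the fewest terms of length $n$. Dividing through, we may assume that one term of length $n$ is $J_{\omega_0}$, with coefficient $1$.

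Differentiate the relation, using

$$J_{h\omega}'=e^{-h(0)^2/2}\,e^{p_h}J_\omega,\qquad p_h=\tfrac12\big(h(0)^2-h^2\big).$$

The result has fewer terms of length $n$ and no longer terms. By minimality, all its coefficients vanish.

For a word of length $n$, this says $\rho_{p,\omega}'+p'\rho_{p,\omega}=0$. The logarithmic derivative of a nonzero rational function tends to zero at infinity. So every term of length $n$ has $p=0$ and a constant coefficient. If $n=0$, the relation reads $1=0$, which is false.

If $n\ge1$, write $\omega_0=h\omega_1$ and inspect the coefficient of $e^{p_h}J_{\omega_1}$ in the derivative. Distinct increasing forms have distinct polynomials $p_h$. Hence $J_{\omega_0}$ is the only term of length $n$ that contributes. With $\rho=\rho_{p_h,\omega_1}$, we obtain

$$\rho'+p_h'\,\rho=-e^{-h(0)^2/2}.$$

A complex pole of $\rho$ would give an uncancelled pole on the left, so $\rho$ is a polynomial. Since $\deg p_h'=1$, the left side is then zero or has positive degree. This is a contradiction. ∎

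### 4.3 Completeness for Orthant Effects

**Proposition 2.** *Let $\sigma$ be a linear combination of orthant effects with $m$ inputs and order at most $k$. If $[\![\sigma]\!]=0$, then $\sigma=0$ follows from the core and* (V$_1$)–(V$_k$)*.*

*Proof.* We use induction on $m+k$. If $m=0$, the numerical axioms replace $\sigma$ by its value. If $m>0$, apply Lemma 3 and collect the terms with the same form $h$:

$$\sigma=\sigma(x',0)+\sum_hI_h(\sigma_h).$$

Each $\sigma_h$ is a combination of orthant effects of order less than $k$. The effect $\sigma(x',0)$ has value zero and $m-1$ inputs, so it is derivably zero.

Differentiating the values in $s$, equation (3) gives

$$\sum_ha_h\,\varphi(h)\,[\![\sigma_h]\!]=0,$$

where $a_h>0$ is the coefficient of $s$ in $h$. For distinct increasing forms $h$ and $\tilde h$, the polynomial $h^2-\tilde h^2=(h-\tilde h)(h+\tilde h)$ is nonconstant. Lemma 4 gives $[\![\sigma_h]\!]=0$ for every $h$. By induction each $\sigma_h$ is derivably zero, and hence so is $\sigma$. ∎

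## 5 Axiomatising Piecewise Gaussian Kernels

### 5.1 Completeness of GTA

**Theorem 1.** *$\mathbf{GTA}$ presents $\mathbf{PGauss}$. More precisely, a valid equation whose terms have at most $K$ samples each follows from the core and* (V$_1$)–(V$_K$)*.*

*Proof.* Soundness and definability were established in Section 3.1. For completeness, let $c:m\to n$ have at most $K$ samples per term and satisfy $[\![c]\!]=0$. We derive $c=0$ by induction on $m$.

*Step 1: hyperplanes of inputs.* Let $\ell(x)$ be a nonconstant affine form. Choose an affine parametrisation $\iota:\mathbb R^{m-1}\to\mathbb R^m$ of the hyperplane $\ell=0$. Choose an affine map $\pi$ such that $\iota(\pi(x))-x$ is $\ell(x)$ times a fixed vector. By Lemma 1(c),

$$\mathsf O(\ell)\,c=\mathsf O(\ell)\,(\pi;\iota;c).$$

This is zero, because $\iota;c=0$ by induction.

It is therefore enough to derive $c=\sum_j\mathsf O(\ell_j)\,c_j$ for nonconstant forms $\ell_j(x)$ and arbitrary diagrams $c_j$. Indeed, put $e=\prod_j(1-\mathsf O(\ell_j))$. Then $ec=0$, while $(1-e)c$ is a sum of multiples of the diagrams $\mathsf O(\ell_j)c=0$.

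*Step 2: separating the outputs.* By Lemma 1(f), we may assume that the likelihood factors $\mathsf G(g_i)$ of each term depend only on $x$. For a given term, let $V\subseteq\mathbb R^n$ be the image of the $z$-part of its output map, and let $r=\dim V$. For each subspace $V$ that occurs, fix one linear isomorphism $\iota_V:\mathbb R^r\to V$.

Rotate the samples into $z=(u,z')$, with $u\in\mathbb R^r$, so that the output does not depend on $z'$. The output then has the form

$$y=p(x)+\iota_V\big(Mu+\mu(x)\big),$$

where $p$ is affine with values in $V^\perp$, $\mu$ is affine, and $M$ is invertible. Put

$$Q(x,w)=\tfrac12\sum_ig_i(x)^2+\tfrac12\big|M^{-1}(w-\mu(x))\big|^2.$$

The *type* of the term consists of $V$, $p$, and $Q$ modulo constants.

The type determines $\mu$, as the minimiser of $Q$ in $w$. It determines $MM^T$ through the Hessian in $w$, and hence $M$ up to an orthogonal factor on the right. It also determines $\sum g_i^2$ up to a constant. By Lemma 1(a,b), all terms of one type $\tau$ can be given the same $M$, $\mu$ and $g_i$. Collecting them gives $c=\sum_\tau\mathcal C_\tau(\sigma_\tau)$, where

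$$\mathcal C_\tau(\sigma)=\mathsf E_u\Big[\prod_i\mathsf G(g_i(x))\cdot\sigma\big(x,Mu+\mu(x)\big)\ \triangleright\ p(x)+\iota_V\big(Mu+\mu(x)\big)\Big].$$

Here $\sigma_\tau(x,w)$ is a combination of effects $\mathsf E_{z'}[\chi(x,w,z')]$, with $\chi$ a step function and at most $K$ samples.

The measure $[\![\mathcal C_\tau(\sigma)]\!](x)$ is carried by $p(x)+V$. In the coordinate $w$, it has density

$$\lambda_\tau\,e^{-Q_\tau(x,w)}\,[\![\sigma]\!](x,w)$$

for a constant $\lambda_\tau>0$.

*Step 3: chambers.* Apply Lemma 2 to each $\sigma_\tau$. For each $V$, collect all hyperplanes in $(x,w)$-space that occur in the resulting step functions. By Lemma 1(d),

$$\sigma_\tau=\sum_U\mathbf 1_U\,\sigma_{\tau,U}+R_\tau.$$

The sum runs over the open chambers of this arrangement. Each $\sigma_{\tau,U}$ is a combination of orthant effects of order at most $K$. Each summand of $R_\tau$ has a factor $\mathsf O(\ell)$ with $\ell(x,w)$ nonconstant.

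If $\ell$ depends on $w$, then $\mathcal C_\tau$ sends that summand to zero, by Lemma 1(e) and the invertibility of $M$. Otherwise it sends the summand to a diagram with the factor $\mathsf O(\ell(x))$. By Step 1, it remains to derive $\sigma_{\tau,U}=0$.

*Step 4: separating the types.* For $x$ outside finitely many proper affine subspaces, distinct pairs $(V,p)$ give distinct affine subspaces $p(x)+V$. The Lebesgue measures on distinct affine subspaces are mutually singular. Since $[\![c]\!]=0$, for each pair $(V,p)$ we have

$$\sum_{\tau\text{ with this }(V,p)}\lambda_\tau\,e^{-Q_\tau}\,[\![\sigma_\tau]\!]=0$$

for almost every $(x,w)$.

On a chamber $U$, the function $[\![\sigma_\tau]\!]$ equals the analytic function $[\![\sigma_{\tau,U}]\!]$. So the identity holds throughout $U$. The $Q_\tau$ in this sum have nonconstant differences, and Lemma 4 gives $[\![\sigma_{\tau,U}]\!]=0$. Proposition 2 now derives $\sigma_{\tau,U}=0$. ∎

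### 5.2 Finitely Many Schemes Do Not Suffice

We construct an invariant from jumps across hyperplanes, in the spirit of the Hadwiger invariants of scissors congruence [8].

**Theorem 2.** *Let $K\ge1$. No set of valid equations whose terms have at most $K$ samples each is complete for $\mathbf{PGauss}$. In particular, no finite set of schemes with real parameters over this signature is complete.*

*Proof.* By Theorem 1, it suffices to find a valid equation that does not follow from the core and (V$_1$)–(V$_K$).

*Classes of closed diagrams.* Let $\mathcal A$ be the real vector space generated by symbols $[\chi]$, for step functions $\chi$ on $\mathbb R^d$ and all $d\ge0$, subject to these relations:

- $[\chi]$ is linear in $\chi$;
- $[\chi]=0$ if $\chi$ vanishes almost everywhere;
- $[\chi]$ is unchanged by orthogonal maps and by adding an unused coordinate.

The product $[\chi][\psi]=[\chi\otimes\psi]$ makes $\mathcal A$ a commutative algebra. The map $\mathrm{val}[\chi]=\int\chi\,d\gamma_d$ is an algebra homomorphism to $\mathbb R$.

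A closed term denotes $(2\pi)^{-d/2}\int e^{-q}\chi\,dz$, with $q$ strictly convex and quadratic. Choose an invertible affine map $T$ with $q(Tz)=|z|^2/2+\kappa$. Assign to the term the class

$$e^{-\kappa}\,|\det T|\,[\chi\circ T]\in\mathcal A.$$

This is well defined, since $T$ is unique up to an orthogonal map. Extend the assignment linearly. It sends monoidal products of closed diagrams to products.

Applying a core axiom in a closed context preserves the class:

- The affine axioms, (G1), (G2) and (H1)–(H3) preserve the integrand, and change $q$ by at most a constant.
- (D) deletes an unused coordinate.
- (RI) and (B) are affine substitutions with the correct Jacobians.
- In (H5), the step function vanishes almost everywhere.
- In (H4), if the tested form is nonconstant, both step functions vanish almost everywhere. If it is constant, the two sides coincide or both vanish.

Applying (V$_k$) changes the class by a multiple of $[\psi]-\mathrm{val}[\psi]$, for some step function $\psi$ on $\mathbb R^k$.

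*Jump operators.* Fix $t>0$. For a unit vector $n$, define a step function on $n^\perp$ by

$$\chi_n(u)=\lim_{\epsilon\downarrow0}\Big(\chi\big((t-\epsilon)n+u\big)-\chi\big((t+\epsilon)n+u\big)\Big).$$

For all but finitely many $n$, it vanishes almost everywhere. Put $\partial_t[\chi]=\sum_n[\chi_n]$.

This operation is linear, respects orthogonal maps, and kills step functions that vanish almost everywhere. A product $\chi\otimes\psi$ jumps only across the hyperplanes of its two factors, which gives the Leibniz rule. Taking $\psi=1$ shows that unused coordinates are respected. Thus $\partial_t$ is a derivation of $\mathcal A$. It lowers dimension by one and kills constants.

Commutators of derivations are derivations. Hence

$$\Delta=[\partial_1,[\partial_2,\dots,[\partial_K,\partial_{K+1}]\dots]]$$

is a derivation, and it kills every class of dimension at most $K$. Put $\Lambda=\mathrm{val}\circ\Delta$. For $\psi$ of dimension at most $K$ and $a\in\mathcal A$, the Leibniz rule gives

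$$\Lambda\big(([\psi]-\mathrm{val}[\psi])\,a\big)=0.$$

So $\Lambda$ is invariant under the core and (V$_1$)–(V$_K$).

*The equation.* For positive $t_1,\dots,t_d$, let $S(t_1,\dots,t_d)$ be the class of the simplex

$$0<z_d/t_d<\dots<z_1/t_1<1.$$

All its facets except $z_1=t_1$ pass through the origin. Therefore $\partial_tS(t_1,\dots,t_d)$ equals $S(t_2,\dots,t_d)$ if $t=t_1$, and is zero otherwise. The empty list gives $S()=1$.

The monomial $\partial_1\partial_2\cdots\partial_{K+1}$ has coefficient $1$ in $\Delta$. It is the only monomial of $\Delta$ that does not kill $S(K+1,K,\dots,1)$, so $\Lambda$ takes the value $1$ on this class. But $\Lambda$ vanishes on real numbers. The valid equation between the closed diagram for this simplex and its Gaussian measure is therefore not derivable. ∎

## 6 Applications

### 6.1 Probabilistic Programming

Consider a loop-free first-order language with affine arithmetic and the constructs below. Here $p\in[0,1]$ and $\rho>0$ are constants.

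| Construct | Diagram |
|---|---|
| `normal()` | $\mathsf N$ |
| `flip(p)` | $p\,[1\triangleright1]+(1-p)\,[1\triangleright0]$ |
| `if x > 0 then c else d` | $\mathsf H(x)\,c+(1-\mathsf H(x))\,d$ |
| `observe(x > 0)` | $\mathsf H(x)$ |
| `observe(x ~ normal(y, ρ))` | $(\rho\sqrt{2\pi})^{-1}\,\mathsf G((x-y)/\rho)$ |

The language expresses ReLU networks with Gaussian noise. With Booleans coded as $0$ and $1$, it also expresses the discrete programs of [12] and the mixtures of [16].

**Corollary 1.** *Two programs $c,d$ have the same unnormalised kernel if and only if GTA derives $c=d$. If their evidences $c;!$ and $d;!$ vanish nowhere, they have the same posterior on every input if and only if GTA derives $(d;!)\,c=(c;!)\,d$.*

*Proof.* Apply Theorem 1 to each equation. ∎

For example, let two players have skills $s$ and $t$, and observe that the first wins a game with noise $n$. The unnormalised posterior of the winner's skill is $\mathsf E_{s,t,n}[\mathsf H(s-t+n)\triangleright s]$. Rotating and then cutting gives

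$$\mathsf E_{u,v}\Big[\mathsf H(u)\triangleright\frac{u+\sqrt2\,v}{\sqrt3}\Big]=\frac12\,\mathsf E_{u,v}\Big[1\triangleright\frac{|u|+\sqrt2\,v}{\sqrt3}\Big].$$

The right side displays the evidence $1/2$ and a sampler for the posterior that uses no conditioning.

### 6.2 Reducing Equivalence to One Number

**Corollary 2.** *From two diagrams with real algebraic parameters, one can compute a closed diagram with real algebraic parameters whose value is zero if and only if the two diagrams denote the same kernel.*

*Proof.* Run the constructions of Theorem 1 and Proposition 2 on the difference, without assuming that its value is zero. They use only linear algebra, linear programming and square roots over the real algebraic numbers.

In each type, choose the representative $Q$ with the least constant. The scalars introduced by Lemma 1(b) are then closed diagrams $\mathsf G(\sqrt\kappa)$ with $\kappa\ge0$ algebraic.

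The recursion ends in finitely many closed diagrams $e_1,\dots,e_r$. The proofs show that if the kernels agree, every $[\![e_i]\!]$ is zero. They also show that if every $[\![e_i]\!]$ is zero, the difference is derivably zero. Return $\sum_ie_i\otimes e_i$. ∎

The procedure never inspects the coefficients of formal sums, so it can carry the factors $\sqrt{2\pi}$ of Section 6.1 symbolically. We do not know whether the final zero test is decidable. It includes comparing volumes of spherical simplices with algebraic vertices, an instance of the equality problem for periods [9]. Corollary 2 shows that inputs and outputs add no further obstacle to decidability.

## 7 Conclusions

We have axiomatised Gaussian programs that branch on continuous values and condition on inequalities or noisy measurements. Finitely many schemes reduce every valid equation to numerical facts about orthant probabilities, and no finite set of schemes can also supply all of those facts.

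GTA extends the causal fragment of GQA. It does not contain GQA's exact conditioning or improper priors. By (H5), removing one point from a Gaussian sample space changes nothing, whereas exact conditioning on that point would detect the removal. Combining the two calls for a different semantics.

Our derivations also use negative coefficients, even when both sides are ordinary programs. It would be useful to know whether they can always be avoided. Another natural step is to add uniform and exponential distributions. These introduce polynomial and exponential factors, which the independence argument in Lemma 4 already accommodates, but they require further axioms.

## Appendix A. Proof of Lemma 1

**(a)** This is Proposition 1 together with (D).

**(b)** Use (G1) to absorb $\kappa$ as an extra constant form on one side. Pad with zero forms so that both lists have the same length. The coefficient matrices of the lists now have the same Gram matrix, so one list is an orthogonal transform of the other.

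An orthogonal matrix is a product of plane rotations and sign changes. Axiom (G2) handles the rotations. Its instance $\alpha=-1$, $\beta=0$, $x'=0$ gives $\mathsf G(-x)=\mathsf G(x)$, which handles the sign changes.

**(c)** Replace the form $g$ by $g+kt$, where $t$ is a new input. Feeding $t$ from the two sides of (H4), instantiated at $\ell$, gives $g+k\ell$ and $g$ respectively.

**(d)** By (H1), the effects $\mathsf H(\ell)$, $\mathsf H(-\ell)$ and $\mathsf O(\ell)$ are orthogonal idempotents with sum $1$. Expand both polynomials into sign conditions on all the forms that occur. The coefficient of a satisfiable sign condition is the value of the step function on that set, so these coefficients agree. It remains to derive that an unsatisfiable product $\prod_i\mathsf H(f_i)\prod_j\mathsf O(e_j)$ is zero.

By Motzkin's transposition theorem [13, Ch. 7], some nonnegative combination $f$ of the forms $f_i$ and the constant $1$, with coefficients not all zero, lies in the linear span of the $e_j$. By (H1)–(H3), multiplying the product by $\mathsf H(f)$ leaves it unchanged. By (c), we may replace $f$ by $0$. Finally, (H1) gives $\mathsf H(0)=\mathsf H(0)\mathsf H(-0)=0$.

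**(e)** After a rotation and a rescaling, we may assume $\ell=z_1+f(x)$. By (c), replace $z_1$ by $-f(x)$ everywhere outside the factor $\mathsf O(\ell)$. Axiom (H5) then gives zero.

For the second assertion, suppose $\chi-\chi'$ is supported on the hyperplanes $\ell_j=0$. By (d),

$$\chi-\chi'=(\chi-\chi')\Big(1-\prod_j\big(1-\mathsf O(\ell_j)\big)\Big).$$

After expansion, every summand on the right has a factor $\mathsf O(\ell_j)$.

**(f)** Choose a factor $\mathsf G(g)$ that depends on $z$, and rotate the samples so that $g=az_1+f(x)$. Axiom (B) replaces this factor by $b^{-1}\mathsf G(f(x)/b)$ and substitutes $z_1/b-af(x)/b^2$ for $z_1$ elsewhere. Forms that were independent of $z$ remain so. The number of likelihood factors depending on $z$ has decreased, and we conclude by induction. ∎
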